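\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}
\usepackage{xcolor}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}{\mathcal}
\newcommand{\w}{{\boldsymbol w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\Hc}{\mathcal H^f_\infty}

\title[Exactly approximable points on manifolds]{On the Hausdorff Measure of exactly Approximable Points on Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, on any nondegenerate manifold, for any weights and any regular function $\psi$, the exactly $\psi$-approximable points have full Hausdorff content in every ball as soon as the $c\psi$-approximable points do for some $c<1$. This gives Jarn\'ik-type zero--infinity laws for weighted exact approximation in $\R^d$ and for exact approximation on curved analytic hypersurfaces. It also extends a theorem of Bandi and Fregoli to manifolds and to the critical Hausdorff measure.
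\end{abstract}

\maketitle

\section{Introduction}

\noindent
Fix a \emph{weight vector} $\w=(w_1,\dots,w_d)$, so that $0<w_1\le\dots\le w_d$ and $\sum_iw_i=1$, and write $\|y\|_\w:=\max_i|y_i|^{1/w_i}$. For $\psi:\N\to(0,\infty)$ put
\[
W_\w(\psi):=\big\{y\in\R^d:\|qy-p\|_\w<\psi(q)\text{ for infinitely many }(p,q)\in\Z^d\times\N\big\}.
\]
The set of \emph{exactly $\psi$-approximable} vectors is
\[
E_\w(\psi):=W_\w(\psi)\setminus\bigcup_{0<c<1}W_\w(c\psi).
\]
We write $\tau$ in place of $\psi$ when $\psi(q)=q^{-\tau}$, and $d$ in place of $\w$ when the weights are equal. Set
\[
s_l(\w,\tau):=\frac{d+1+\sum_{i=1}^l(\tau w_l-\tau w_i)}{1+\tau w_l}\qquad(1\le l\le d).
\]
Our starting point is the following result, due to Rynne \cite{Ryn98} for $W_\w(\tau)$ and to Bandi and Fregoli \cite{BF26} for $E_\w(\tau)$.

\begin{theorem}[Rynne, Bandi--Fregoli]\label{thm:BF}
For every weight vector $\w$ and every $\tau>1$,
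\[
\dimH E_\w(\tau)=\dimH W_\w(\tau)=\min_{1\le l\le d}s_l(\w,\tau).
\]
\end{theorem}

Exactly approximable vectors were first constructed by Jarn\'ik \cite{Jar31}. For $d=1$ their dimension was found by Bugeaud \cite{Bug03} and by Bugeaud and Moreira \cite{BM11}. For equal weights in higher dimension it was found by Bandi and de Saxc\'e \cite{BdS}, after a partial result of Fregoli \cite{Fre24}. He, Li and Wang \cite{HLW26} have recently treated unweighted systems of linear forms. Bandi, Ghosh and Nandi \cite{BGN23} computed the dimension for well-separated systems in metric spaces, and Tan, Tian, Wang and Wu \cite{TTWW} obtained the Hausdorff measure in such a framework, which includes the case $d=1$.

In all these results, prescribing the order exactly does not make the set smaller. The proofs redo the lower bound for $W_\w(\psi)$ while keeping track of the unwanted rational points, and so they need good control of how rational points are spaced. Such control is usually missing on a manifold. Thus, although the size of $W_\w(\psi)$ on manifolds has been studied in depth \cite{BDV07,VV06,Ber12,Hua20,BY23}, we know of no corresponding theory for $E_\w(\psi)$. For unequal weights, even the Hausdorff measure of $E_\w(\tau)\subset\R^d$ at the critical dimension appears to be unknown.

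In this paper we prove a general principle, which derives the size of $E_\w(\psi)$ from that of the approximable sets and needs no counting or separation of rational points. We use four definitions.

\begin{itemize}[leftmargin=6mm]
\item A map $\phi:U\to\R^d$, with $U\subset\R^k$ open, is \emph{nondegenerate} if for some $l\ge2$ it is $C^l$ and its partial derivatives of orders $1,\dots,l$ span $\R^d$ at every point. The identity map of $\R^d$ is an example.
\item The function $\psi$ is \emph{regular} if there is $\kappa>0$ such that, for large $q$, the function $q^\kappa\psi(q)$ is non-increasing and $\psi(q)\le q^{-1-\kappa}$. Examples are $q^{-\tau}(\log 2q)^b$ with $\tau>1$, $b\in\R$, and $e^{-q}$.
\item A \emph{gauge} is a continuous non-decreasing $f:(0,\infty)\to(0,\infty)$ with $f(0+)=0$. We write $f\prec k$ if $r^{\omega-k}f(r)$ is non-increasing for some $0<\omega<1$. This holds for $f(r)=r^s$ with $0<s<k$.
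\item The content $\Hc(X)$ is the infimum of $\sum_jf(r(B_j))$ over countable covers of $X$ by balls, where $r(B)$ is the radius of $B$. A set $X\subset U$ is \emph{$f$-full} if $\Hc(X\cap B)\ge2^{-k}f(r(B))$ for every ball $B\subset U$ with $r(B)\le1$.
\end{itemize}

Any smaller positive constant in place of $2^{-k}$ gives the same notion (Lemma \ref{lem:mtp}). Fullness is a form of Falconer's large intersection property \cite{Fal94}, and it is what ubiquity and mass transference arguments produce. Let $W_\w(\psi;Q)\supset W_\w(\psi)$ be the open set of those $y$ for which $\|qy-p\|_\w<\psi(q)$ has at least one solution with $q\ge Q$.

\begin{theorem}\label{thm:main}
Let $\phi:U\to\R^d$ be nondegenerate, $\w$ a weight vector, $\psi$ regular and $f\prec k$. Suppose that, for some $0<c<1$, the set $\phi^{-1}W_\w(c\psi)$ is $f$-full, or merely that $\phi^{-1}W_\w(c\psi;Q)$ is $f$-full for every $Q$. Then $\phi^{-1}E_\w(\psi)$ is $f$-full. In particular,
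\[
\mc H^f\big(B\cap\phi^{-1}E_\w(\psi)\big)=\infty\quad\text{for every ball }B\subset U.
\]
\end{theorem}

The conclusion implies the hypothesis with $c=1$, so the hypothesis is close to necessary. We give four applications. The first is Jarn\'ik's zero--infinity law for weighted exact approximation. For the sets $W_\w(\psi)$, a law of this shape is due to He \cite{He25}.

\begin{theorem}\label{thm:jarnik}
Let $\psi$ be regular and $f\prec d$, and put
\[
\Phi_f(q):=\inf_{0<r\le1}f(r)\prod_{i=1}^d\max\Big\{1,\frac{\psi(q)^{w_i}}{qr}\Big\}.
\]
Then $\mc H^f(E_\w(\psi))$ is zero if $\sum_qq^d\Phi_f(q)$ converges, and infinite otherwise.
\end{theorem}

The second application extends Theorem \ref{thm:BF} to manifolds.

\begin{theorem}\label{thm:weighted}
Let $\mc M=\phi(U)$, where $\phi(x)=(g(x),x)$ is nondegenerate, $g:U\to\R^m$ and $m=d-k\ge0$. If $\tau>1$ and $\tau(w_1+\dots+w_m)<1$, then
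\[
\mc H^s(E_\w(\tau)\cap\mc M)=\infty\qquad\text{for}\quad s=\min_{m<l\le d}s_l(\w,\tau)-m.
\]
\end{theorem}

For $m=0$ this says that the set $E_\w(\tau)$ has infinite measure in its dimension. For $m\ge1$, the number $s$ is the lower bound for $\dimH(W_\w(\tau)\cap\mc M)$ found in \cite{BLVV17,BLW,AW}. Therefore
\[
\dimH(E_\w(\tau)\cap\mc M)=\dimH(W_\w(\tau)\cap\mc M)
\]
whenever that bound is sharp. This is so for $C^3$ planar curves of nonzero curvature, all weights and $1<\tau<1/w_1$ \cite{BV07}. It is also so for every nondegenerate manifold when the weights are equal and $\tau$ is close to $1$ \cite{BY23}. For equal weights we can treat general functions as well.

\begin{theorem}\label{thm:series}
Let $\mc M\subset\R^d$ be an analytic nondegenerate manifold of dimension $k$ and codimension $m\ge1$. Let $\psi$ be regular and $\frac{mk}{m+1}<s<k$. Then $\mc H^s(E_d(\psi)\cap\mc M)=\infty$ if
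\[
\sum_{q=1}^\infty q^{k-s}\psi(q)^{(s+m)/d}
\]
diverges. If $m=1$ and the Gaussian curvature of $\mc M$ does not vanish, then the measure is zero when the series converges.
\end{theorem}

The convergence part is already known for $W_d(\psi)$, by Vaughan and Velani \cite{VV06} for $d=2$ and by Huang \cite{Hua20} for $d\ge3$. The last application covers cases in which the size of the approximable set is unknown. Let $\mc V_d:=\{(x,x^2,\dots,x^d):x\in\R\}$.

\begin{theorem}\label{thm:exist}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=8mm]
\item Let $\phi$ be nondegenerate and $\psi$ regular. If $\phi^{-1}W_\w(c\psi)$ is dense in $U$ for some $c<1$, then $\phi^{-1}E_\w(\psi)$ is uncountable in every ball. If $\phi^{-1}(\Q^d)$ is dense, this applies to all $\w$ and all regular $\psi$.
\item For every $\tau>1$,
\[
\dimH(E_d(\tau)\cap\mc V_d)\ge\sup_{\tau'>\tau}\dimH(W_d(\tau')\cap\mc V_d).
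\]
Hence $\dimH(E_d(\tau)\cap\mc V_d)=\dimH(W_d(\tau)\cap\mc V_d)$ for all but countably many $\tau>1$.
\end{enumerate}
\end{theorem}

For $d=3$, the formula of Badziahin and Shulga \cite{BS26} for $\dimH(W_3(\tau)\cap\mc V_3)$ is continuous in $\tau$, and we get
\[
\dimH(E_3(\tau)\cap\mc V_3)=\frac{\max\{6-2\tau,\,2\}}{3+\tau}\qquad\text{for every }\tau>1.
\]
Our method needs $\psi$ to be regular. For the dimension of $E_d(\psi)$ in $\R^d$, the papers \cite{BdS,HLW26} allow more general monotonic functions.

The proof of Theorem \ref{thm:main} differs from those in \cite{BdS,BF26} in that we do not select the rational points which realise the order $\psi$. We move from a point that is approximated too well to one that is not, and stop where the quality of approximation is just below $1$. The difficulty is that rational points of larger height may cover the place where we stop. Two facts overcome this. First, if they cover much of a ball, then very good approximations occur throughout the ball (Lemmas \ref{lem:qnd} and \ref{lem:dips}), and we can start again at a finer scale at almost no cost. Second, if they do not, then those of moderately larger height stay near a hyperplane, which we can avoid (Lemma \ref{lem:window}). The second fact is a variant of the Simplex Lemma of Davenport and Schmidt. Our use of quantitative nondivergence at all later scales is inspired by work on badly approximable points on manifolds \cite{Ber15,BNY22}. The idea of keeping balls of which later rational points cover only a small proportion also appears in \cite{HLW26}.

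\vspace{2mm}
\textbf{Notation}: For a vector, $|\cdot|$ is the supremum norm, and for a set it is Lebesgue measure. Balls are closed and are taken in this norm. The ball $cB$ has the same centre as $B$ and radius $c\,r(B)$. Boxes have sides parallel to the axes, and $u_+:=\max\{u,0\}$.

\section{Auxiliary Results}

\subsection{Full sets}
The first lemma is a version for content of the Mass Transference Principle \cite{BV06} and of its extension to rectangles \cite{WW21}. See \cite{KR,EB,He24} for closely related statements.

\begin{lemma}\label{lem:mtp}
Let $f\prec k$. A set $X\subset U$ is $f$-full if one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=8mm]
\item For almost every $x\in U$ we have $\limsup_{r\to0}r^{-k}\Hc(X\cap B(x,r))>0$.
\item There are numbers $0<\ell_i(q)\le L_i(q)$, with each $L_i$ non-increasing and tending to $0$, such that
\begin{equation}\label{eq:mtp}
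\prod_{i=1}^k\frac{\max\{r,L_i(q)\}}{\max\{r,\ell_i(q)\}}\ll\frac{f(r)}{r^k}\qquad(0<r\le1,\ q\in\N).
\end{equation}
Moreover, for almost every $x\in U$ there is $C\in\N$ such that, for infinitely many $q$, the set $X\cap(x+CR_q)$ contains a box with half-sides $\ell_i(q)$. Here $R_q:=\prod_i[-L_i(q),L_i(q)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) put $L_i(q):=2^{-q}$. Let $B\subset U$ be a ball with $r(B)\le1$, and suppose that balls $D_j$ of radii $r_j$ cover $X\cap B$ with $\sum_jf(r_j)<2^{-k}f(r(B))$. Then $r_j<r(B)$ and $(r_j/r(B))^k\le f(r_j)/f(r(B))$, so that $|\bigcup_j2D_j|<|B|$. Hence the integrable function
\[
\sum_jf(r_j)r_j^{-k}\mathbf 1_{2D_j}
\]
vanishes on a subset of $B$ of positive measure.

For fixed $C$ the boxes $CR_q$ are nested, so Vitali's covering lemma, and with it Lebesgue's differentiation theorem, holds for their translates. We can thus choose $x$ in the interior of $B$ at which the hypothesis holds and the mean of the above function over $x+2CR_q$ tends to $0$ for every $C\in\N$. If $D_j$ meets $x+CR_q$, then $|2D_j\cap(x+2CR_q)|\ge\prod_i\min\{r_j,L_i(q)\}$. It follows that
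\begin{equation}\label{eq:zero}
\sum_{D_j\cap(x+CR_q)\ne\emptyset}\frac{f(r_j)}{\prod_i\max\{r_j,L_i(q)\}}\longrightarrow0\qquad(q\to\infty).
\end{equation}

In case (i), a term with $r_j\ge2^{-q}$ is at least $f(1)$, so there is no such term for large $q$. Then \eqref{eq:zero} gives $\Hc(X\cap B(x,2^{-q}))=o(2^{-kq})$, a contradiction. In case (ii), by \eqref{eq:mtp}, the $j$-th term is $\gg\prod_i\min\{1,r_j/\ell_i(q)\}$. This product bounds the proportion of a box with half-sides $\ell_i(q)$ that $D_j$ can cover. So the sum is $\gg1$ for infinitely many $q$, again a contradiction.
\end{proof}

We shall also use Frostman's lemma \cite[\S II]{Car67}: a bounded Borel set $X\subset\R^k$ carries a measure $\mu$ with $\mu(X)\gg_k\Hc(X)$ and $\mu(D)\le f(r(D))$ for all balls $D$.

\subsection{Levels and lattices}
The following facts are Theorem A and Proposition 3.4 of \cite{KM98}, and Theorem 2.2 of \cite{Kle08}. A function $F$ is \emph{$(C,\alpha)$-good} on a set if $|\{x\in B:|F(x)|<\eta\sup_B|F|\}|\le C\eta^\alpha|B|$ for all $\eta>0$ and all balls $B$ in that set.

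\begin{theorem}[Kleinbock--Margulis, Kleinbock]\label{thm:KM}
Let $\phi$ be nondegenerate.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=8mm]
\item For almost every $x$ and every $\eta>0$, only finitely many $q\in\N$ satisfy $q\prod_i\operatorname{dist}(q\phi_i(x),\Z)\le q^{-\eta}$.
\item Every point of $U$ has a neighbourhood on which all linear combinations of $1,\phi_1,\dots,\phi_d$ are $(C,\alpha)$-good, for some $C>0$ and $0<\alpha\le1$.
\item Let $B\subset\R^k$ be a ball and $\Theta:3^{d+1}B\to\mathrm{GL}_{d+1}(\R)$ a continuous map. Suppose that, for every nonzero subgroup $\Gamma\subset\Z^{d+1}$, the covolume of $\Theta(x)\Gamma$ in its span is $(C,\alpha)$-good on $3^{d+1}B$ and is at least $1$ somewhere on $B$. Then the set of $x\in B$ for which $\Theta(x)\Z^{d+1}$ has a nonzero vector of norm at most $\eta$ has measure $\ll_{k,d,C,\alpha}\eta^\alpha|B|$.
\end{enumerate}
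\end{theorem}

Until the end of Section \ref{sec:measure}, we fix $\phi,\w,\psi,f,\omega$ and $c$ as in Theorem \ref{thm:main}. After changing finitely many values of $\psi$, the conditions defining regularity hold for all $q$, with $\kappa\le1$.

The derivatives of a $C^1$ function vanish almost everywhere on its zero set. Nondegeneracy therefore forces $\nabla\phi_d\ne0$ almost everywhere. Fix a point where $\nabla\phi_d\neq0$ and a ball $\Omega$ centred there, with $r(\Omega)\le1$. We take $\Omega$ so small that Theorem \ref{thm:KM}(b) applies to $3^{d+1}\Omega$ and, after renumbering the variables, $\partial_1\phi_d\ne0$ on $\Omega$. Implied constants may depend on all the data fixed so far.

The \emph{level} of $q\in\N$ is the integer $t\ge0$ with
\[
2^t\le q\,\psi(q)^{-w_d}<2^{t+1}.
\]
It is non-decreasing in $q$. The letters $t,t',T$ will denote only integers that occur as levels. Let $Q_t$ be the least $q$ of level $t$, and put $\psi_t:=\psi(Q_t)$. Every $q$ of level $t$ satisfies $Q_t\le q<2Q_t$. From $Q_t\le\psi_t^{-1/(1+\kappa)}$ we get $\psi_t\le2^{-t/2}$ and $Q_t\psi_t\le2^{-\kappa t/4}$. Thus, with $\gamma:=\kappa w_1/(4d+8)$,
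\begin{equation}\label{eq:sizes}
\psi_t^{w_1}\le2^{-2\gamma t},\qquad Q_t\psi_t\le2^{-(d+2)\gamma t}.
\end{equation}

For $v=(p,q)\in\Z^d\times\N$ and $x\in\Omega$ define
\[
F_v(x):=\max_i\frac{|q\phi_i(x)-p_i|}{\psi(q)^{w_i}},\qquad
\Delta_t(x):=\min\{F_{(p,q)}(x):q\text{ has level }t\}.
\]
The function $\Delta_t$ is Lipschitz with constant $\ll2^t$. Moreover,
\begin{equation}\label{eq:exact}
\phi(x)\in E_\w(\psi)\quad\text{if }\liminf_{t\to\infty}\Delta_t(x)=1\text{ and }\Delta_t(x)<1\text{ for infinitely many }t.
\end{equation}
Define a linear map $\Theta_t(x)$ of $\R^d\times\R$ by
\[
\Theta_t(x)(p,q):=\Big(\frac{q\phi_1(x)-p_1}{\psi_t^{w_1}},\dots,\frac{q\phi_d(x)-p_d}{\psi_t^{w_d}},\frac q{Q_t}\Big),
\]
and let $\lambda_t(x)$ be the least norm of a nonzero vector of $\Theta_t(x)\Z^{d+1}$. Suppose that $x$ and $x+2^{-t}\xi$ lie in $\Omega$ and that $\Theta_t(x)v=(z,s)$. Taylor's formula gives
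\begin{equation}\label{eq:shear}
\Theta_t(x+2^{-t}\xi)v=(z+sy,s),\qquad y=J\xi+O(2^{-t}|\xi|^2).
\end{equation}
Here $y$ does not depend on $v$ and $|y|\ll|\xi|$. The matrix $J=J_t(x)$ is bounded, and its first column has norm $\gg1$. In particular, for $x,x'\in\Omega$,
\begin{equation}\label{eq:short}
\Delta_t(x)\le1\quad\Longrightarrow\quad\lambda_t(x)\le2\ \text{ and }\ \lambda_t(x')\ll1+2^t|x'-x|.
\end{equation}

\begin{lemma}\label{lem:qnd}
For every ball $B\subset\Omega$, every level $t$ and every $\eta>0$,
\begin{equation}\label{eq:qnd}
\big|\{x\in B:\lambda_t(x)\le\eta\sup\nolimits_B\lambda_t\}\big|\ll\eta^\alpha|B|.
\end{equation}
Moreover, almost every point of $\Omega$ lies, for all large $T$, in
\[
G_T:=\{x\in\Omega:\lambda_t(x)\ge2^{\gamma t}\text{ for all }t\ge T\}.
\]
\end{lemma}

\begin{proof}
Let $S:=\sup_B\lambda_t=\lambda_t(x_0)$. By Minkowski's theorem there is $c_d>0$ such that $\Theta_t(x_0)\Gamma$ has covolume at least $(c_dS)^j$ for every $\Gamma$ of rank $j$. The coordinates of $\Theta_t(x)v_1\wedge\dots\wedge\Theta_t(x)v_j$ are linear combinations of $1,\phi_1,\dots,\phi_d$, so these covolumes are uniformly good functions of $x$. Now \eqref{eq:qnd} follows from Theorem \ref{thm:KM}(c), applied to $(c_dS)^{-1}\Theta_t$.

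If $\lambda_t(x)<2^{\gamma t}$ and $t\ge1$, then \eqref{eq:sizes} yields an integer $1\le q\le2^{3t}$ with $q\prod_i\operatorname{dist}(q\phi_i(x),\Z)\le2^{-\gamma t}$. By Theorem \ref{thm:KM}(a), for almost every $x$ this happens for only finitely many $t$.
\end{proof}

The next lemma says that if every point of a long stretch has a moderately good approximation, then some point has a very good one.

\begin{lemma}\label{lem:dips}
There is $A\ge1/\gamma$, and for every $T$ there is $t_0(T)$, with the following property. Let $t\ge t_0(T)$, $h\ge2$ and $h^A\le2^t$. Suppose that $\lambda_t\le h$ on $B=B(x,h^A2^{-t})\subset\Omega$. Then $\Delta_{t'}(x')\le1/2$ for some $x'\in B$ and some $T\le t'\le t$.
\end{lemma}

\begin{proof}
Put $\theta:=1/(\kappa w_1)$. It suffices to find $x'\in B$ and a nonzero $v=(p,q)\in\Z^{d+1}$ such that $(z,s)=\Theta_t(x')v$ satisfies
\begin{equation}\label{eq:crit}
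|s|\le1,\qquad|z|\le2^{\gamma t},\qquad|s|^{1/\theta}|z|\le1/2.
\end{equation}
Indeed, \eqref{eq:sizes} then gives $|q\phi(x')-p|\le2^{-\gamma t}<1$, so $q\ne0$, and we may assume $1\le q\le Q_t$. Regularity gives $\psi(q)\ge s^{-\kappa}\psi_t$, whence $F_v(x')\le s^{1/\theta}|z|\le1/2$. If $q\ge Q_T$ we are done. Otherwise we use the vector $Q_Tv$. For large $t$ its denominator has level in $[T,t]$, and $F_{Q_Tv}(x')\le Q_T2^{-\gamma t}/\psi(Q_T^2)\le1/2$.

Replacing $h$ by a fixed power and $A$ by the corresponding multiple, we may assume that $h$ is larger than any given constant. For $\xi\in\R$ put $x(\xi):=x+2^{-t}(\xi,0,\dots,0)$. Let $a$ be the first column of $J_t(x)$, so that $|a|\asymp1$. All numbers $\xi$ and vectors $z$ below have size at most $h^C$, where $C\ge1$ depends only on $d$ and $\theta$. We take $A:=(2C+2)/\gamma$. Then $x(\xi)\in B$, the second condition in \eqref{eq:crit} is automatic, and \eqref{eq:shear} holds with $y=\xi a+O(h^{-2})$.

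For integers $0\le j\le h^{2d+1}$ let $\xi_j:=jh^{2\theta+2}$, and choose $v_j\ne0$ with $|\Theta_t(x(\xi_j))v_j|\le h$. Write $\Theta_t(x)v_j=(z_j,s_j)$. Then
\[
|s_j|\le h,\qquad|z_j+s_j\xi_ja|\le2h.
\]
If $|s_j|\le h^{-2\theta}$ for some $j$, then \eqref{eq:crit} holds for $v_j$ at $x(\xi_j)$. Assume that there is no such $j$. Then the $v_j$ are distinct, since $v_i=v_j$ with $i\ne j$ would give $h^2|a|\le4h$.

Let $z^\perp$ denote the orthogonal projection of $z$ to $a^\perp$. The points $(z_j^\perp,s_j)$ have norm $O(h)$ and lie in a space of dimension $d$. By the box principle, two of them are within $1/h$ of each other. The difference $v\ne0$ of the corresponding integer vectors satisfies $\Theta_t(x)v=(z,s)$ with
\[
|s|\le1/h,\qquad|z^\perp|\le1/h,\qquad|z|\le h^{C_1},\qquad C_1:=2d+2\theta+5.
\]
If $|s|\le h^{-\theta(C_1+1)}$, then \eqref{eq:crit} holds at $x$. Otherwise $z=z^\perp-s\xi a$ with $|\xi|\ll h^{C_1+\theta(C_1+1)}$. In that case $\Theta_t(x(\xi))v=(z^\perp+O(h^{-2}),s)$, and \eqref{eq:crit} holds at $x(\xi)$.
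\end{proof}

\section{Construction of the Cantor set}

We shall build a compact set $E_\infty\subset\phi^{-1}E_\w(\psi)$ in stages. The first two subsections deal with a single stage, for which we fix $0<\eps\le\min\{1/2,1-c^{w_1}\}$ and a level $T$. For $N\in\N\cup\{\infty\}$ let
\[
Z_N:=\left\{x\in\Omega:\begin{array}{l}\Delta_t(x)>1-\eps\text{ for all }T\le t\le N,\\ \Delta_t(x)<1\text{ for some }T\le t\le N\end{array}\right\}.
\]
Our aim is to show that $Z_\infty$ is large. Define
\[
\beta_1:=\frac{\omega}{16kA},\qquad\beta_2:=\frac{\beta_1}2,\qquad\beta_3:=\frac{\alpha\beta_2}{40kA},\qquad\sigma:=10kA\beta_3=\frac{\alpha\beta_2}4 .
\]
Let $0<\eta_0\le8^{-k}/4$ be small in terms of $k$, and let $H>2$ be large in terms of all these constants. Neither $H$ nor any implied constant depends on $\eps$, $T$ or $N$, unless this is indicated. The letter $\beta$ stands for one of $\beta_1,\beta_2,\beta_3$.

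A point $x$ is a \emph{dip of level $t$} if $t\ge T$ and $\Delta_t(x)\le1-\eps$. A level is \emph{active} in a ball if the ball contains a dip of that level. A ball in $\Omega$ of radius $2^{-n}$, $n\in\Z$, has \emph{generation} $n$. Such a ball $B$ is \emph{$(\beta,N)$-clear} if
\begin{equation}\label{eq:clear}
\sup_B\lambda_t\ge H2^{\beta(t-n)_+}\qquad\text{for every level $t\le N$ active in $B$}.
\end{equation}
It is \emph{$(\beta,N,K)$-admissible} if it is the last term of a decreasing chain of $(\beta,N)$-clear balls, in which the first ball has generation at most $T/2$ and consecutive generations differ by at most $K$. These properties persist when $\beta$ or $N$ decreases or $K$ increases.

\subsection{Lemmas on clear balls}

\begin{lemma}\label{lem:typical}
Let $B$ be a $(\beta,N)$-clear ball of generation $n$, and let $t$ range over the levels $t\le N$ that are active in $B$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=8mm]
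\item We have $t>n$, and the dips of level $t$ in $B$ have measure $\ll2^{-\alpha\beta(t-n)}|B|$.
\item All $x\in B$ outside a set of measure $\eta_0|B|$ satisfy $\lambda_t(x)\ge H2^{\beta(t-n)/2}$ for every $t$.
\item If $K$ is large and $N-n\le K^2$, then all $x\in B$ outside a set of measure $2\eta_0|B|$ satisfy $\lambda_t(x)\ge H2^{\beta(t-n-K)_+}$ for every $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:short} and \eqref{eq:clear} we have $2^{t-n}\gg H$, so $t>n$. The rest of (i) follows from \eqref{eq:qnd}, since $\lambda_t\le2$ at a dip of level $t$. By \eqref{eq:qnd}, the exceptional set in (ii) has relative measure $\ll\sum_t2^{-\alpha\beta(t-n)/2}\ll H^{-\alpha\beta/2}$. For (iii) we discard, in addition, the points where $\lambda_t(x)<H2^{\beta(t-n-K)}$ for some $t$. They have relative measure $\ll K^22^{-\alpha\beta K}$.
\end{proof}

A ball inside a clear ball may fail to be clear because of a distant level or because of a nearby one. The next two lemmas treat these two situations. Put $i_0:=\beta_3^{-1}\log_2H$.

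\begin{lemma}\label{lem:spread}
Let $B'\subset B$ be balls of generations $n+2$ and $n\ge t_0(T)$. Suppose that $\lambda_t\le H2^{\beta i}$ on $B'$, where $t=n+i$ and $i\ge i_0$. Let $Y\subset B$ satisfy $|B\setminus Y|\le2\eta_0|B|$. Then there are an integer $1\le j\le4A\beta i\le i/2$ and disjoint balls $D\subset B'$ of generation $t-j$ with the following properties. Their centres lie in $Y$, their total measure is at least $2^{-4k-1}|B|$, and each $\frac12D$ contains a dip of level at most $t$.
\end{lemma}

\begin{proof}
Let $j:=\lceil3A\beta i\rceil$ and $h:=2^{2\beta i}\ge H2^{\beta i}$. Since $A\beta i\ge1$, we have $j\le4A\beta i\le i/2$ and $h^A\le2^{j-1}\le2^t$. Take a maximal disjoint family of balls $D$ of generation $t-j\ge n+3$ with centres in $Y\cap\frac12B'$. They lie in $B'$. Their doubles cover $Y\cap\frac12B'$, which has measure at least $8^{-k}|B|/2$. Finally, Lemma \ref{lem:dips} applies at the centre of each $D$.
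\end{proof}

\begin{lemma}\label{lem:window}
There are constants $A'$ and $K_0(\eps)$ with the following property. Let $K\ge K_0(\eps)$, and let $B$ be a $(\beta_3,N,K)$-admissible ball of generation $n\ge A'K$. If $\frac34B$ contains a dip $x_0$ of level $t\le\min\{N,n+2K\}$, then
\[
|Z_N\cap B|\ge2^{-A'K}|B|.
\]
\end{lemma}

\begin{proof}
In this proof ``active'' means active in $B$ and at most $N$. Put $P:=2^{2K}$ and
\[
a:=\frac2{\beta_3}+2,\qquad b_1:=\frac{a+4}{w_1},\qquad b:=2+\frac{k(b_1+3)+1}{\alpha\beta_3},\qquad A':=\frac{2b^d}\gamma .
\]
We take $K_0(\eps)$ so large that $P$ exceeds $1/\eps$ and all the constants that occur. By Lemma \ref{lem:typical}(i) we have $1<2^{t-n}\le P$, and so $P^{b^d}\le2^{\gamma t}$.

The lattice $\Lambda:=\Theta_t(x_0)\Z^{d+1}$ has covolume at least $2^{(d+2)\gamma t}$, by \eqref{eq:sizes}. Hence its vectors of norm at most $P^{b^d}$ do not span $\R^{d+1}$. On the other hand, $\lambda_t(x_0)\le2$. So, for $i=0,\dots,d$, the vectors of norm at most $P^{b^i}$ span nested spaces with dimensions in $\{1,\dots,d\}$, and two consecutive spaces must coincide. We obtain a number $S$, with $P\le S$ and $S^b\le P^{b^d}$, and a nonzero proper subspace $V$ such that
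\begin{equation}\label{eq:V}
\begin{gathered}
V\text{ is spanned by vectors of $\Lambda$ of norm at most }S,\\
V\text{ contains all vectors of $\Lambda$ of norm at most }S^b.
\end{gathered}
\end{equation}
Since $\gamma\le1/12$, we have $2^t\ge S^{12b}$. Let $\pi$ be the orthogonal projection onto $V^\perp$. Let $e$ be the last standard basis vector of $\R^{d+1}$, and identify $\R^d$ with $e^\perp$. We write points as $x=x_0+2^{-t}\xi$, and use $y$ and $J=J_t(x_0)$ as in \eqref{eq:shear}.

\medskip
\noindent\textbf{Step 1}: \emph{the Euclidean operator norm of $\pi J$ is at least $S^{-a}$.}
\medskip

Suppose not. In the chain that makes $B$ admissible, let $B^*$ be the last ball whose generation $n^*$ satisfies $2^{t-n^*}\ge S^{2/\beta_3}$. It exists because the first ball has generation at most $T/2\le t/2$. It is not $B$, and so $2^{t-n^*}\le2^KS^{2/\beta_3}$. For $x\in B^*$ we thus have $|\xi|\le S^a$, and hence $|\pi y|\ll1$.

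Let $u$ be the exterior product of a basis of $V$ as in \eqref{eq:V}, and let $\iota$ denote contraction with $e$. The map $(z,s)\mapsto(z+sy,s)$ sends $u$ to $u+y\wedge\iota u$. The vector $y':=y-\pi y$ lies in $V$. Applying $\iota$ to the identity $y'\wedge u=0$ gives
\[
y'\wedge\iota u=\langle y',e\rangle u=-\langle\pi y,e\rangle u.
\]
Therefore $|u+y\wedge\iota u|\ll|u|\ll S^{\dim V}$, and Minkowski's theorem gives $\lambda_t\ll S$ on $B^*$. But $B^*$ is clear and contains $x_0$, so $\sup_{B^*}\lambda_t\ge S^2$. This is a contradiction.

\medskip
\noindent\textbf{Step 2}: \emph{if $x\in B$ is a dip of level $t'$ and $S^{b_1}<2^{t'-t}\le S^{b-2}$, then}
\begin{equation}\label{eq:slab}
|\pi(e-J\xi)|\ll S^{-a-4}.
\end{equation}

Choose $v=(p,q)$, with $q$ of level $t'$, such that $F_v(x)\le1$. Put $(z,s):=\Theta_t(x)v$ and $\vartheta:=\psi(q)/\psi_t\le1$. Then $s\ge1$, $|z|\le\vartheta^{w_1}$ and $s\vartheta^{-w_d}\asymp2^{t'-t}$. Hence $s\ll S^{b-2}$ and
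\[
|z|/s\le(\vartheta^{w_d}/s)^{w_1}\ll S^{-a-4}.
\]
As $|\xi|\le2P$, the vector $\Theta_t(x_0)v=(z-sy,s)$ of $\Lambda$ has norm $\ll PS^{b-2}$. By \eqref{eq:V} it lies in $V$. So $\pi(e-y)=-\pi z/s$, and \eqref{eq:slab} follows from \eqref{eq:shear}.

\medskip
\noindent\textbf{Step 3}: \emph{choice of a small ball.}
\medskip

By Step 1 there is a Euclidean unit vector $\ell\in V^\perp$ for which the affine function $\chi(\xi):=\langle\ell,e-J\xi\rangle$ has gradient of length at least $S^{-a}$. Changing the sign of $\ell$ if necessary, we assume that $\chi(0)\ge0$. Consider the points of $\frac78B$ for which $\xi$ makes an angle of at most $60^\circ$ with $\nabla\chi$. They have measure $\gg_k|B|$, which is more than $\eta_0|B|$ by the choice of $\eta_0$. By Lemma \ref{lem:typical}(ii) and \eqref{eq:short}, one of them, say $x_1$, satisfies $\Delta_{t'}(x_1)>1$ for every active $t'$.

Let $\Delta$ be the minimum of the $\Delta_{t'}$ over the active $t'$ with $2^{t'-t}\le S^{b_1}$. It is Lipschitz with constant $\ll2^tS^{b_1}$, and $\Delta(x_0)\le1-\eps$, while $\Delta(x_1)>1$. So the segment from $x_0$ to $x_1$ contains a point $x_2=x_0+2^{-t}\xi_2$ with $\Delta(x_2)=1-\eps/2$. Since $\Delta_t(x_2)-\Delta_t(x_0)\ge\eps/2$, we have $|\xi_2|\gg\eps\ge S^{-1}$. Therefore $\chi(\xi_2)\gg S^{-a-1}$. On the ball $B':=B(x_2,2^{-t}S^{-b_1-2})\subset B$ we thus have
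\[
1-\eps<\Delta<1\qquad\text{and}\qquad\chi\ge S^{-a-2}.
\]

By Step 2, the ball $B'$ has no dip of a level $t'$ with $S^{b_1}<2^{t'-t}\le S^{b-2}$. Hence every point of $B'\setminus Z_N$ is a dip of an active level $t'$ with $2^{t'-t}>S^{b-2}$. By Lemma \ref{lem:typical}(i), these dips have total measure
\[
\ll S^{-\alpha\beta_3(b-2)}|B|=S^{-k(b_1+3)-1}|B|.
\]
Since $|B'|\ge S^{-k(b_1+3)}|B|$, we conclude that $|Z_N\cap B|\ge|B'|/2\ge S^{-b}|B|\ge2^{-A'K}|B|$.
\end{proof}

\subsection{Measures on the set $Z_\infty$}
We now combine the last two lemmas by an induction on scales. Below, $n_*$ is sufficiently large in terms of $\eps$ and $T$. In particular $n_*\ge t_0(T)+i_0$.

\begin{proposition}\label{prop:measure}
Let $B$ be a $(\beta_2,\infty,1)$-admissible ball of generation $n_0\ge n_*$. Suppose that $\frac12B$ contains a dip of level at most $n_0+j$, where $1\le j\le n_0$. Then
\[
|Z_\infty\cap B|\gg_\eps2^{-2kj}|B|.
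\]
\end{proposition}

\begin{proof}
Let $M_0\in\N$ be large in terms of $\eps$, and put
\[
M:=\Big\lceil\frac{3kj}{\alpha\beta_2}\Big\rceil+M_0,\qquad N:=n_0+M,\qquad K:=\lceil\sqrt M\rceil .
\]
Thus $K$ is large in terms of $\eps$. Since $j\le n_0$ and $n_*$ is large, we also have $A'K\le n_0$.

We claim that if $D\subset B$ is a $(\beta_3,N,K)$-admissible ball of generation $n$, and $\frac12D$ contains a dip $x_0$ of level $t\le N$, then
\begin{equation}\label{eq:claim}
|Z_N\cap D|\ge2^{-A'K-\sigma(N-n)-k(t-n)}|D|.
\end{equation}
We use downward induction on $n$. By Lemma \ref{lem:typical}(i) we have $t>n$, so there is nothing to prove for $n\ge N$. Put $D':=B(x_0,2^{-n-2})\subset\frac34D$.

\medskip
\noindent\textbf{Case 1}: $D'$ is $(\beta_3,N)$-clear.
\medskip

Then $D'$ is admissible, and \eqref{eq:claim} for $D'$ implies \eqref{eq:claim} for $D$.

In the two remaining cases some level $t'=n+i\le N$ is active in $D'$ and violates \eqref{eq:clear} there. It is also active in $D$, so $i>0$, and $\lambda_{t'}\le H2^{\beta_3i}$ on $D'$.

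\medskip
\noindent\textbf{Case 2}: $i\le2K$.
\medskip

Lemma \ref{lem:window}, applied to $D$ and a dip of level $t'$ in $D'$, gives \eqref{eq:claim}.

\medskip
\noindent\textbf{Case 3}: $i>2K$.
\medskip

Let $Y\subset D$ be the set of points satisfying Lemma \ref{lem:typical}(iii). Lemma \ref{lem:spread} gives an integer $j'\le4A\beta_3i$ and disjoint balls $D''$ of generation $n':=t'-j'\ge n+i/2>n+K$, centred in $Y\cap D'$. A ball centred in $Y\cap D'$ of generation at least $n+K$ lies in $D$ and is $(\beta_3,N)$-clear, by the definition of $Y$. So the chain of $D$ extends to each $D''$ through concentric balls, and $D''$ is admissible. As $\frac12D''$ contains a dip of level at most $n'+j'$, the induction hypothesis gives
\[
|Z_N\cap D|\ge2^{-4k-1}\,2^{-A'K-\sigma(N-n')-kj'}|D|.
\]
Now $\sigma(n'-n)-kj'\ge kA\beta_3i\ge4k+1$, because $K$ is large. This proves \eqref{eq:claim}.

\medskip
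We apply \eqref{eq:claim} to $D=B$. We have $kj\le\alpha\beta_2M/3$ and $\sigma M=\alpha\beta_2M/4$, and $A'K\le\alpha\beta_2M/12$ if $M_0$ is large. Hence $|Z_N\cap B|\ge2^{-2\alpha\beta_2M/3}|B|$. Every point of $Z_N\setminus Z_\infty$ is a dip of a level greater than $N$. Since $B$ is $(\beta_2,\infty)$-clear, Lemma \ref{lem:typical}(i) shows that such points of $B$ have measure $\ll2^{-\alpha\beta_2M}|B|$. For large $M_0$ we obtain
\[
|Z_\infty\cap B|\ge\tfrac12\,2^{-2\alpha\beta_2M/3}|B|\gg_\eps2^{-2kj}|B|.\qedhere
\]
\end{proof}

Call a ball $B$ \emph{critical} if it is $(\beta_1,\infty,1)$-admissible and $\frac12B$ is not $(\beta_1,\infty)$-clear.

\begin{lemma}\label{lem:critical}
Let $B$ be a critical ball of generation $n\ge n_*$. Then $Z_\infty\cap B$ carries a probability measure $\nu_B$ with bounded density such that $\nu_B(D)\ll_\eps f(r(D))/f(r(B))$ for all balls $D$.
\end{lemma}

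\begin{proof}
Since $f\prec k$, it is enough to achieve
\begin{equation}\label{eq:frost}
\nu_B(D)\ll_\eps(2^nr)^{k-\omega}\qquad\text{for }r:=r(D)\le2^{-n}.
\end{equation}
Some level $t=n+i$, with $i>0$, is active in $\frac12B$ and satisfies $\lambda_t\le H2^{\beta_1i}$ on $\frac12B$. If $i<i_0$, then Proposition \ref{prop:measure} gives $|Z_\infty\cap B|\gg_\eps|B|$, and we take normalised Lebesgue measure on $Z_\infty\cap B$.

Let $i\ge i_0$. Apply Lemma \ref{lem:spread} with $B'=\frac14B$ and with the set $Y$ of points satisfying Lemma \ref{lem:typical}(ii). We obtain $j\le\omega i/(4k)$ and disjoint balls $B''$ of generation $n':=t-j\ge n+i/2$, of total measure $\gg|B|$. Every ball in $B$ with centre in $Y$ and generation greater than $n$ is $(\beta_2,\infty)$-clear. So each $B''$ is $(\beta_2,\infty,1)$-admissible. As $j\le n'$, Proposition \ref{prop:measure} gives
\[
|Z_\infty\cap B''|\gg_\eps2^{-2kj}|B''|\ge2^{-\omega i/2}|B''|.
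\]
Let $\nu_B$ give the same mass to each $B''$ and be uniform on $Z_\infty\cap B''$. If $r\ge2^{-n'}$, then $\nu_B(D)\ll(2^nr)^k$. If $r<2^{-n'}$, then $\nu_B(D)\ll_\eps2^{\omega i/2}(2^nr)^k$ and $2^nr\le2^{-i/2}$. In both cases \eqref{eq:frost} holds.
\end{proof}

The fullness hypothesis of Theorem \ref{thm:main} is used only in the next statement.

\begin{proposition}\label{prop:local}
There are constants $T_0$ and $C_\eps$ with the following property. Let $T\ge T_0$, and let $I\subset\frac12\Omega$ be a ball that meets $G_T$ and is sufficiently small in terms of $\eps$ and $T$. Then $Z_\infty\cap5I$ carries a probability measure $\nu^I$ with bounded density such that
\[
\nu^I(D)\le C_\eps\frac{f(r(D))}{f(r(I))}\qquad\text{for all balls }D.
\]
\end{proposition}

\begin{proof}
Since $\beta_1<\gamma$, we can choose $T_0$ so that $2^{\gamma t}\ge H2^{\beta_1t}$ for $t\ge T_0$ and $2^{-\lfloor T_0/2\rfloor}\le r(\Omega)/2$. Then every ball in $\Omega$ of radius $2^{-n}$ that meets $G_T$ is $(\beta_1,\infty)$-clear.

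Let $X:=I\cap\phi^{-1}W_\w(c\psi;Q_T)$. As $c^{w_1}\le1-\eps$, each $x\in X$ is a dip of some level $t$. Consider the balls $B(x,2^{-n})$ with $n\ge\lfloor T/2\rfloor$. They are clear as long as $2^{-n}\ge2r(I)$, because they then contain $I$. They are not clear for $n\ge t$, by Lemma \ref{lem:typical}(i). So $x$ is the centre of a critical ball of radius less than $4r(I)$. This ball lies in $5I$, and it has generation at least $n_*$ if $I$ is small.

By Vitali's lemma we can select disjoint critical balls $B_i$ among these and a Borel partition of $X$ into sets $X_i\subset5B_i$. By the hypothesis and Frostman's lemma, $X$ carries a measure $\mu$ with $\mu(X)\gg f(r(I))$ and $\mu(D)\le f(r(D))$ for all $D$. Put
\[
\nu:=\sum_i\mu(X_i)\,\nu_{B_i},
\]
where the sum is over finitely many $i$, chosen so that $\nu$ has mass at least $\mu(X)/2$.

Let $D$ be a ball of radius $r$. If $B_i$ meets $D$ and $r(B_i)\le r$, then $X_i\subset7D$. These indices contribute at most $f(7r)\le7^kf(r)$ to $\nu(D)$. Any other $B_i$ that meets $D$ contains a vertex of $D$, so there are at most $2^k$ of them. By Lemma \ref{lem:critical}, each contributes $\ll_\eps f(5r(B_i))f(r)/f(r(B_i))\ll f(r)$. We obtain $\nu^I$ by normalising $\nu$.
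\end{proof}

\subsection{Construction of the sets $E_n$}
Fix a ball $B\subset\frac12\Omega$ and a sequence $\eps_n\to0$ of allowed values of $\eps$. We construct levels $T_0\le T_1<T_2<\dots$, finite unions of balls $B=E_0\supset E_1\supset\dots$, and measures $\mu_n$. Let $Z^{(n)}$ denote the set $Z_\infty$ for $\eps=\eps_n$ and $T=T_n$. We require the following properties.

\begin{enumerate}[label=(P\arabic*),ref=P\arabic*,leftmargin=11mm]
\item\label{P1} If $n\ge1$, then every $x\in E_{n+1}$ satisfies
\begin{equation}\label{eq:window}
1-\eps_n<\min_{T_n\le t<T_{n+1}}\Delta_t(x)<1 .
\end{equation}
\item\label{P2} The measure $\mu_n$ has bounded density and mass at least $(\frac12+2^{-n-1})f(r(B))$. It is carried by $E_n$, and also by $Z^{(n)}$ if $n\ge1$.
\end{enumerate}

Let $\mu_0$ be the multiple of Lebesgue measure on $B$ with mass $f(r(B))$. Suppose that $T_n$, $E_n$ and $\mu_n$ have been defined. For a level $T_{n+1}>T_n$, let $O$ be the open set of interior points of $E_n$ that satisfy \eqref{eq:window}. If $n=0$, we omit the condition \eqref{eq:window}. By \eqref{P2} and Lemma \ref{lem:qnd}, $\mu_n$-almost every point lies in $O\cap G_{T_{n+1}}$ for all large $T_{n+1}$. We can therefore fix $T_{n+1}$ and a compact set $Y\subset O\cap G_{T_{n+1}}$ whose complement has $\mu_n$-measure at most $2^{-n-2}f(r(B))$.

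Tile $\R^k$ by balls of a common small radius $\varrho_n$, and let $\mc I_n$ be the collection of tiles that meet $Y$. We take $\varrho_n$ so small that, for each $I\in\mc I_n$, we have $5I\subset O$, Proposition \ref{prop:local} applies to $I$ with $\eps_{n+1}$ and $T_{n+1}$, and
\begin{equation}\label{eq:small}
(2^n+6)^k\,C_{\eps_{n+1}}\,\mu_n(I)\le f(\varrho_n).
\end{equation}
The last condition can be met because $\mu_n$ has bounded density and $f(r)/r^k\to\infty$ as $r\to0$. Define
\[
E_{n+1}:=\bigcup_{I\in\mc I_n}5I,\qquad\mu_{n+1}:=\sum_{I\in\mc I_n}\mu_n(I)\,\nu^I .
\]
Then \eqref{P1} holds for $n$ and \eqref{P2} holds for $n+1$. By \eqref{P1} and \eqref{eq:exact},
\[
E_\infty:=\bigcap_{n\ge0}E_n\subset B\cap\phi^{-1}E_\w(\psi).
\]

\section{Hausdorff Measure of $E_\infty$}\label{sec:measure}

\begin{proposition}\label{prop:mass}
For every $n\ge0$ and every ball $D$,
\[
\mu_n(D)\le f(r(D))\prod_{0\le i<n}(1+6\cdot2^{-i})^k .
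\]
\end{proposition}

\begin{proof}
For $n=0$ this holds because $f$ is non-decreasing and $f(r)/r^k$ is non-increasing. Assume it for $n$, and put $r:=r(D)$. If $I\in\mc I_n$ and $5I$ meets $D$, then $I$ lies in the ball concentric with $D$ of radius $r+6\varrho_n$.

If $r\le2^n\varrho_n$, there are at most $(2^n+6)^k$ such $I$. Then Proposition \ref{prop:local} and \eqref{eq:small} give $\mu_{n+1}(D)\le f(r)$. If $r>2^n\varrho_n$, then $\mu_{n+1}(D)\le\mu_n((1+6\cdot2^{-n})D)$, and we use the bound $f(ur)\le u^kf(r)$ for $u\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu$ be a weak limit point of the measures $\mu_n$. It is supported on $E_\infty$ and has mass at least $f(r(B))/2$. By Proposition \ref{prop:mass}, $\mu(D)\ll f(r(D))$ for all balls $D$. Hence
\[
\Hc\big(B\cap\phi^{-1}E_\w(\psi)\big)\ge\Hc(E_\infty)\gg f(r(B))
\]
for every ball $B\subset\frac12\Omega$. Almost every point of $U$ can serve as the centre of $\Omega$, so $\phi^{-1}E_\w(\psi)$ is $f$-full by Lemma \ref{lem:mtp}(i). Finally, a fixed ball contains $\gg r^{-k}$ disjoint balls of radius $r$, and $r^{-k}f(r)\to\infty$. So the set has infinite $\mc H^f$-measure in every ball.
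\end{proof}

\section{Applications}

In each application it remains to check the hypothesis of Theorem \ref{thm:main}, which concerns only the approximable points.

\subsection{Proof of Theorem \ref{thm:jarnik}}
Put $\ell_i(q):=\psi(q)^{w_i}/q$. As before, we may assume that $\psi$ is non-increasing and at most $1$. We may also assume that $f(1)=1$. A box with half-sides $\ell_i(q)$ has content $\ll\Phi_f(q)$. So, if the series converges, then $W_\w(\psi)$ has zero content and hence zero measure.

Suppose that the series diverges. Let $\varrho(q)$ be the largest $\varrho\le1/q$ such that
\begin{equation}\label{eq:rho}
\prod_{i=1}^d\frac{\max\{\ell_i(q),\varrho\}}{\max\{\ell_i(q),r\}}\le\frac{f(r)}{r^d}\qquad\text{for all }0<r\le\varrho .
\end{equation}
It exists, because $\varrho=\ell_d(q)$ satisfies \eqref{eq:rho}. The left side is non-increasing in each $\ell_i(q)$, so $\varrho(q)$ is non-increasing in $q$. The numbers $L_i(q):=\max\{\ell_i(q),\varrho(q)\}\le1/q$ are then non-increasing and satisfy \eqref{eq:mtp}.

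Put $\Pi(q):=\prod_iL_i(q)$. Condition \eqref{eq:rho} holds whenever $\prod_i\max\{\ell_i(q),\varrho\}\le\Phi_f(q)$. By maximality, either $\varrho(q)=1/q$ or $\Pi(q)\ge\Phi_f(q)$. Thus $q^d\Pi(q)\ge\min\{1,q^d\Phi_f(q)\}$, and $\sum_qq^d\Pi(q)=\infty$.

We now follow Duffin and Schaeffer \cite{DS41}. Let $A_q\subset\R^d/\Z^d$ consist of the points $x$ such that each $x_i$ is within $L_i(q)/2$ of a reduced fraction with denominator $q$. Then $|A_q|=\varphi(q)^d\Pi(q)$, where $\varphi$ is Euler's function. Their overlap estimate, applied in each coordinate, gives
\[
|A_q\cap A_{q'}|\ll q^d\Pi(q)\cdot q'^d\Pi(q')\qquad(q\ne q').
\]
Since $\Pi$ is non-increasing, partial summation gives $\sum_{q\le Q}|A_q|\gg\sum_{q\le Q}q^d\Pi(q)$. By the divergence Borel--Cantelli lemma, $\limsup A_q$ has positive measure.

Consider the set of $x$ for which there is $C$ such that the system $|x_i-p_i/q|\le CL_i(q)$ is solvable for infinitely many $q$. It contains $\limsup A_q$, and it is mapped into itself by the ergodic map $x\mapsto2x$. So it has full measure. For $q\ge Q$, the set $W_\w(\psi/2;Q)$ contains the box with centre $p/q$ and half-sides $\ell_i(q)/4$. By Lemma \ref{lem:mtp}(ii) this set is $f$-full, and Theorem \ref{thm:main} applies to the identity map. \qed

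\subsection{Proof of Theorem \ref{thm:weighted}}
We use Minkowski's theorem as in \cite{BLVV17,AW}, with auxiliary exponents as in \cite{Ryn98,BF26}. Shrink $U$ to an open ball on which the first and second derivatives of $g$ are bounded. Put $\tau_i:=\tau w_i$, and index the coordinates of $x\in U$ by $m<i\le d$. Since $\sum_{i\le m}\tau_i<1<\sum_{i\le d}\tau_i$, there is $0<a<\tau_d$ such that the numbers $a_i:=\min\{\tau_i,a\}$ satisfy
\[
\sum_{i\le m}\tau_i+\sum_{i>m}a_i=1 .
\]

Let $x\in U\setminus\Q^k$, and write $p':=(p_i)_{i>m}$. For large $R$, Minkowski's linear forms theorem gives $(p,q)\in\Z^{d+1}$ with $1\le q\le R$ and
\begin{align*}
|qx_i-p_i|&\le8^mR^{-a_i}&&(i>m),\\
|qg_i(x)+\nabla g_i(x)\cdot(p'-qx)-p_i|&\le\tfrac18R^{-\tau_i}&&(i\le m).
\end{align*}
Here $q\to\infty$ as $R\to\infty$. For $i\le m$ we have $\tau_i<1$, and Taylor's formula gives, for large $q$,
\[
|qg_i(p'/q)-p_i|\le\tfrac18q^{-\tau_i}+O(q^{-1})\le\tfrac14q^{-\tau_i}.
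\]
For $i>m$ put $L_i(q):=q^{-1-a_i}$ and $\ell_i(q):=\eta q^{-1-\tau_i}$, with a small constant $\eta>0$. Since the $\tau_i$ are non-decreasing, we have $|q\phi_i-p_i|<\frac12q^{-\tau_i}$ for all $i\le d$ on the box with centre $p'/q$ and half-sides $\ell_i(q)$. For large $q$ this box therefore lies in $\phi^{-1}W_\w(\psi/2;Q)$, where $\psi(q)=q^{-\tau}$. It also lies in $x+(8^m+1)R_q$.

Our assumptions give $0<s<k$, since
\[
s_l(\w,\tau)-m\ge\frac{k+1-\sum_{i\le m}\tau_i}{1+\tau_l}\quad(l>m),\qquad s_d(\w,\tau)=d-\frac{\tau-1}{1+\tau_d}.
\]
It remains to check \eqref{eq:mtp} for $f(r)=r^s$. On writing $r=q^{-u}$, this amounts to
\[
\sum_{i>m}\big((u-1-a_i)_+-(u-1-\tau_i)_+\big)\le(k-s)u\qquad(u\ge0).
\]
The left side vanishes for $u\le1+a$, is constant for $u\ge1+\tau_d$, and is piecewise linear in between. So it suffices to consider the points $u=1+\tau_l$ with $l>m$ and $\tau_l>a$. There the left side equals
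\[
d\tau_l-1-\sum_{i\le l}(\tau_l-\tau_i)=\big(d-s_l(\w,\tau)\big)(1+\tau_l)\le(k-s)u .
\]
Lemma \ref{lem:mtp}(ii) and Theorem \ref{thm:main} complete the proof. \qed

\subsection{Proof of Theorem \ref{thm:series}}
Only the divergence part needs proof. After permuting the coordinates, a piece of $\mc M$ is parametrised by $\phi(x)=(g(x),x)$ on a small open ball $U$. We use the following form of Beresnevich's ubiquity theorem \cite[Theorem 1.4]{Ber12}. There is $c_1>0$, and for each ball $B\subset U$ there is $C_0>1$, such that the following holds for all large $R$ and all $C_0R^{-1/m}<\theta<C_0^{-1}$. A subset of $B$ of measure at least $c_1|B|$ lies within $C_0(\theta^mR^{k+1})^{-1/k}$ of points $p'/q$ with
\[
R/C_0<q\le R,\qquad\operatorname{dist}(qg(p'/q),\Z^m)\le\theta .
\]

Fix $Q$ and a ball $B$ with $2B\subset U$, and let $X:=\phi^{-1}W_d(\psi/2;Q)$. We apply the above with $R=2^n$ and $\theta=\theta_n:=\psi(2^n)^{1/d}/4$. Put
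\[
\varrho_n:=C_0(\theta_n^m2^{n(k+1)})^{-1/k},\qquad\ell_n:=\eta\,\theta_n2^{-n},
\]
with a small constant $\eta>0$. For large $n$, the ball of radius $\ell_n$ around any of the points $p'/q$ near $B$ lies in $X$. Also $\ell_{n+1}\le\ell_n/2$, and $\ell_n\le\varrho_n$ because $q\psi(q)\to0$.

By condensation, $\sum_n\ell_n^s\varrho_n^{-k}=\infty$. Since $s>mk/(m+1)$, the terms with $\theta_n\le2^{-n(1-\delta)/m}$ have a finite sum if $\delta>0$ is small. So the series still diverges over the set $\mc N$ of the other large $n$. For $n\in\mc N$ the ubiquity theorem applies, and $\varrho_n\to0$ along $\mc N$.

Suppose that balls $D_j$ of radii $r_j$ cover $X\cap2B$ and that $\sum_jr_j^s\le\frac12c_13^{-k}r(B)^s$. Then $|\bigcup_j3D_j|\le c_1|B|/2$. For $n\in\mc N$ we can thus find $\gg|B|\varrho_n^{-k}$ of the points $p'/q$ that are $5\varrho_n$-separated, each within $\varrho_n$ of a point of $B\setminus\bigcup_j3D_j$. If $D_j$ meets the ball of radius $\ell_n$ around one of them, then $r_j<\varrho_n$, and so it meets no other such ball. Comparing volumes, we find
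\[
|B|\,\ell_n^s\varrho_n^{-k}\ll\sum_j\ell_n^s\min\{1,r_j/\ell_n\}^k .
\]
Since $0<s<k$ and $\ell_n$ decreases geometrically, the sum of the right side over $n\in\mc N$ is $\ll\sum_jr_j^s<\infty$. This is a contradiction. Hence $\mc H^s_\infty(X\cap2B)\ge\frac12c_13^{-k}r(B)^s$, and we conclude by Lemma \ref{lem:mtp}(i) and Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:exist}}
(i) Fix a ball $B_0\subset U$. The sets $X_n:=\phi^{-1}W_\w(c\psi;n)$ are open, dense and decreasing. By compactness there is $r_n>0$ such that every ball of radius $2^{-n}$ in $B_0$ contains a ball of radius $r_n$ lying in $X_n$. The gauge
\[
f(r):=\sup_{n\ge1}2^{-nk}\min\{1,r/r_n\}^{1/2}
\]
satisfies $f\prec k$, and a ball of radius $r_n$ has content $f(r_n)\ge2^{-nk}$. By Lemma \ref{lem:mtp}(i), every $X_Q$ is $f$-full in the interior of $B_0$. By Theorem \ref{thm:main}, the set $B_0\cap\phi^{-1}E_\w(\psi)$ has infinite $\mc H^f$-measure, so it is uncountable. The last assertion holds because $\Q^d\subset W_\w(c\psi)$.

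(ii) Let $\phi(x):=(x,\dots,x^d)$ and $X:=\bigcup_{\tau'>\tau}\phi^{-1}W_d(\tau')$. For $a,b\in\Q$ with $a\ne0$, the vector $\phi(ax+b)$ is the image of $\phi(x)$ under a rational affine map. Such a map changes denominators and errors by bounded factors, so $X$ is invariant under $x\mapsto ax+b$.

Let $0<s<\dimH X$. Then $c_s:=\mc H^s_\infty(X\cap[0,1])$ is positive, and $\mc H^s_\infty(X\cap I)=c_s|I|^s$ for every interval $I$ with rational endpoints. By Lemma \ref{lem:mtp}(i), the set $X$ is full for the gauge $r^s$. It is contained in $\phi^{-1}W_d(\psi/2)$, where $\psi(q)=q^{-\tau}$. Theorem \ref{thm:main} gives $\dimH(E_d(\tau)\cap\mc V_d)\ge s$, which proves the inequality. Equality of the two dimensions follows at every point of continuity of the monotonic function $\tau\mapsto\dimH(W_d(\tau)\cap\mc V_d)$. \qed

\end{document}
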